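\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{stmaryrd}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=black}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\critFE}{\rho_{\mathtt{FE}}}
\newcommand{\Left}{\ensuremath{\mathtt{left}}}
\newcommand{\Right}{\ensuremath{\mathtt{right}}}
\newcommand{\Sleep}{\ensuremath{\mathtt{sleep}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\ii{\llbracket}{\rrbracket}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

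\title[A short proof of the hockey-stick conjecture]{A short proof of the
hockey-stick conjecture\\ for activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoffman, Johnson, and Junge's theorem that the density
of driven-dissipative activated random walk on an interval follows the
hockey-stick profile, with exponentially small probability of error. The
argument works directly with topplings and assumes only the standard sitewise
representation and the existence of the phase transition.
\end{abstract}

\maketitle

\section{Introduction}

Bak, Tang, and Wiesenfeld proposed \emph{self-organized criticality} as a
mechanism by which a slowly driven system can become critical with no parameter
being tuned \cite{BTW87,BTW88}. In their picture, a sandpile fed one grain at a
time accumulates mass up to a critical level and from then on sheds as much as
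it receives. Dickman, Mu\~noz, Vespignani, and Zapperi argued that this level
should be the location of an ordinary phase transition in a version of the model
that conserves mass \cite{DMVZ00}. For the abelian sandpile these predictions
are slightly wrong, as Fey, Levine, and Wilson showed by simulation on the square
lattice and by proof on some other graphs \cite{FLW10}.

They fare better for \emph{activated random walk} (ARW) \cite{DRS10,Rol20}. Here
each particle is active or asleep. An active particle jumps at rate~$1$ to a
uniformly chosen neighbor, and it falls asleep at rate $\lambda\in(0,\infty)$ if
no other particle shares its site. A sleeping particle waits until another one
arrives and wakes it.

In the \emph{fixed-energy} model on $\ZZ$, the particles start out active with
density $\rho$. There is a threshold $\critFE=\critFE(\lambda)\in(0,1]$ below
which every site eventually becomes quiet and above which no site does
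\cite{RS12,RSZ19}. The \emph{driven-dissipative} model lives on
$\ii{1,n}:=\{1,\dots,n\}$, and particles are lost when they jump to $0$ or
$n+1$. One step of this model consists of dropping an active particle on a
uniformly random site and running the dynamics until no active particle is left.
Start from the empty configuration, and let $D_\rho=D_\rho(n,\lambda)$ be the
number of particles present after $\ceil{\rho n}$ steps, divided by $n$. Levine
and Silvestri's \emph{hockey-stick conjecture} \cite[Conjecture~17]{LS24} asserts
that $D_\rho\to\min(\rho,\critFE)$ in probability. Hoffman, Johnson, and Junge
established it in the following strong form \cite{HJJ24b}, and our purpose is to
give a simpler proof.

\begin{thm}\label{thm:hockey}
Given $\lambda,\epsilon>0$, there are constants $c,C>0$ such that for all
$\rho>0$ and $n\geq1$,
\[
  \P\Bigl(\abs[\big]{D_\rho(n,\lambda)-\min(\rho,\critFE(\lambda))}>\epsilon\Bigr)
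  \leq Ce^{-cn}.
\]
\end{thm}

Both halves of the original proof rest on \emph{layer percolation}, a
$(2+1)$-dimensional growth process analyzed at length in \cite{HJJ24a}. So does
the later theorem on cutoff \cite{HJJM25}. The closest work to ours is that of
Forien \cite{For25}, who replaced layer percolation with a superadditivity
property of ARW itself. Combining it with his earlier result on the flow out of
a supercritical interval \cite{For24}, he obtained $D_\rho\to\min(\rho,\critFE)$
in probability, but not the bound in Theorem~\ref{thm:hockey}. He also showed
that the stationary density has an exponentially small lower tail, and he asked
for a simple proof of the same bound on the upper tail.

Our argument answers this question as well. For a configuration $\sigma$ and a
finite interval $I$, let $S_I(\sigma)$ be the number of particles that remain in
$I$ when $\sigma$ is stabilized on $I$, and write $S_n$ for $S_{\ii{1,n}}$. Let
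$\1$ be the configuration with one active particle per site. Levine and Liang
showed that $S_n(\1)$ has the law of the number of particles in the stationary
driven-dissipative model \cite{LL24}. Thus the next statement contains the
\emph{density conjecture} in the form proven in \cite{HJJ24a}.

\begin{cor}\label{cor:density}
Given $\lambda,\epsilon>0$, there are constants $c,C>0$ such that for all
$n\geq1$,
\[
  \P\bigl(\abs{S_n(\1)/n-\critFE}>\epsilon\bigr)\leq Ce^{-cn}.
\]
\end{cor}

Both results follow quickly from a pair of one-sided estimates. Let $\xi_\mu$ be
the configuration with independent Poisson numbers of active particles, of mean
$\mu$, at the sites of $\ZZ$.

\begin{prop}\label{prop:tails}
Let $\epsilon>0$ and $0<\mu<\critFE$. For all $n\geq1$,
\begin{align}
  \P\bigl(S_n(\1)\geq(\critFE+\epsilon)n\bigr)&\leq Ce^{-cn},\label{eq:upper}\\
  \P\bigl(S_n(\xi_\mu)\leq(\mu-\epsilon)n\bigr)&\leq Ce^{-cn},\label{eq:lower}
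\end{align}
where $c,C>0$ depend only on $\lambda$ and $\epsilon$, and in \eqref{eq:lower}
also on $\mu$.
\end{prop}

We first prove these bounds without a rate. The main point there is the
inequality $\E S_k(\1)\leq\critFE k$, which comes from attaching $k$ sites to the
end of a long supercritical interval. For this we adapt Forien's device of
toppling from one end, so that extra particles always arrive when nothing is
asleep.

We then obtain the rate by cutting the interval in two. The halves would be
independent if we knew how many particles cross the cut, so we take a union
bound over the possible numbers. Johnson, Junge, and Meisel use such a union
bound to transfer the estimates of \cite{HJJ24a} to subintervals, at the cost of
a power of $n$ \cite{JJM26} (see also \cite{HRS26}, and the earlier block
decomposition in \cite{BGH18}). We cannot afford that cost, since we start with
no rate at all. The observation that saves us is that when $d^2$ particles are
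fed into an interval at an endpoint, all but $O(d)$ of them come straight back
out. Hence the number of crossings only needs to be known to within $d^2$. This
lowers the cost to a power of $n/d$, which is small enough for an induction on
$n$ to start. One computation gives both \eqref{eq:upper} and \eqref{eq:lower}.

Section~\ref{sec:hockey} deduces Theorem~\ref{thm:hockey} and
Corollary~\ref{cor:density} from Proposition~\ref{prop:tails}, and
Section~\ref{sec:tails} proves the proposition. The appendices recall the
sitewise representation and state the two standard results that we assume.
Nothing else from the papers above is used.

\section{Proof of the hockey-stick theorem}\label{sec:hockey}

We work in the sitewise representation, with the terminology of
Appendix~\ref{sec:notation}. In particular, a configuration is \emph{awake} if it
has no sleeping particles, and to \emph{march} a particle is to make it walk
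regardless of \Sleep\ instructions. We write $\preceq$ for stochastic domination.
The following comparisons are known (see \cite[Lemma~7]{For25} and \cite{LL24}),
but their proofs are short enough to include.

\begin{lemma}\label{lem:compare}
Let $\sigma$ and $\sigma'$ be awake configurations on a finite interval $I$.
\begin{enumerate}[(a)]
\item If $\sigma\leq\sigma'$, then $S_I(\sigma)\preceq S_I(\sigma')$.\label{i:mono}
\item We have $S_I(\sigma)\preceq S_I(\1)$, with equality in law if
  $\sigma\geq\1$ on $I$.\label{i:full}
\item For any $x\in I$, we have $\E S_I(\sigma+a\delta_x)\to\E S_I(\1)$ as
  $a\to\infty$.\label{i:flood}
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $\sigma'$, march the particles of $\sigma'-\sigma$ out of $I$, and
then legally stabilize the remaining configuration $\sigma$ with the unused
instructions. The number of particles left has the law of $S_I(\sigma)$. By the
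least-action principle, this procedure ejects at least as many particles as the
legal stabilization of $\sigma'$, which proves \ref{i:mono}. If $\sigma=\1$, then
a marching particle is never alone and the whole procedure is legal. This gives
the equality in \ref{i:full}, and the inequality follows by applying
\ref{i:mono} with $\sigma'=\sigma+\1$.

For \ref{i:flood}, add the $a$ particles one by one, and march each until it
finds an empty site or leaves $I$. These topplings are legal. As long as an empty
site exists, each new particle fills one with conditional probability at least
$2^{-\abs{I}}$. So with probability tending to $1$ we arrive at a configuration
that is at least $\1$, and then \ref{i:full} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hockey}]
Let $\sigma_t$ consist of the first $t$ particles dropped on $\ii{1,n}$, all
active. Additions commute with topplings, so
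$nD_\rho=S_n(\sigma_{\ceil{\rho n}})$. Put $m=\min(\rho,\critFE)\leq1$.

We first bound $\P(D_\rho>m+\epsilon)$. If $\rho\leq\critFE$, this probability is
zero for $n\geq1/\epsilon$, because $D_\rho\leq\rho+1/n$. If $\rho>\critFE$, it is
at most $Ce^{-cn}$ by Lemma~\ref{lem:compare}\ref{i:full} and \eqref{eq:upper}.

To bound $\P(D_\rho<m-\epsilon)$, we may assume that $m>\epsilon$. Let $\mu$ be the
multiple of $\epsilon/3$ with $m-2\epsilon/3<\mu\leq m-\epsilon/3$, and note that
$0<\mu<\critFE$. If $N$ is an independent Poisson variable of mean $\mu n$, then
$\sigma_N$ has the law of $\xi_\mu$ on $\ii{1,n}$. Markov's inequality gives
$\P(N\leq\rho n)\geq1-\mu/m\geq\epsilon/3$. Conditioning on $N$ and using
Lemma~\ref{lem:compare}\ref{i:mono}, we get
\[
  \frac{\epsilon}{3}\,\P(D_\rho<m-\epsilon)
  \leq\P\bigl(S_n(\sigma_N)<(m-\epsilon)n\bigr)
  \leq\P\bigl(S_n(\xi_\mu)\leq(\mu-\epsilon/3)n\bigr).
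\]
Now apply \eqref{eq:lower}. As $\rho$ varies, $\mu$ takes at most $3/\epsilon$
values, so the constants can be chosen independently of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The upper tail is \eqref{eq:upper}. For the lower tail, choose $\mu<\critFE$
within $\epsilon/2$ of $\critFE$. Then $S_n(\xi_\mu)\preceq S_n(\1)$ by
Lemma~\ref{lem:compare}\ref{i:full}, and \eqref{eq:lower} applies with
$\epsilon/2$ in place of $\epsilon$.
\end{proof}

\section{Proof of Proposition~\ref{prop:tails}}\label{sec:tails}

The proof has two independent parts. Lemmas~\ref{lem:feedback}--\ref{lem:lln}
show that $S_n(\1)/n$ and $S_n(\xi_\mu)/n$ converge in probability to the correct
limits. Lemmas~\ref{lem:window} and~\ref{lem:split} show that the exponential
moments of these counts are nearly submultiplicative in $n$. An induction then
combines the two.

We begin with an interval split into two pieces $L$ and $R$. Stabilizing $R$
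sends some particles into $L$. Stabilizing $L$ then sends some into $R$, which
may return more, and so on. Our first lemma says that on average these later
returns can only increase the number of particles that $L$ keeps. The order of
toppling in its proof is borrowed from \cite{For25}.

\begin{lemma}\label{lem:feedback}
Let $L$ and $R$ be adjacent finite intervals, in either order, and let $x$ be the
site of $L$ next to $R$. Let $\sigma$ be awake, and let $A$ be the number of
particles sent to $x$ when $\sigma$ is stabilized on $R$ alone. When $\sigma$ is
stabilized on $L\cup R$, the expected number of particles remaining in $L$ is at
least $\E S_L(\sigma+A\delta_x)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $R$ lies to the right of $L$. Condition on the
instructions in $R$, and stabilize $L\cup R$ by always toppling the rightmost
site that holds an active particle. Let $\eta_t$ be the configuration on $L$ once
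$t$ topplings have been made in $L$ and $R$ has become stable, with $\eta_t$
constant after the procedure ends. Thus $\eta_0$ is the restriction of
$\sigma+A\delta_x$ to $L$. To go from $\eta_t$ to $\eta_{t+1}$, we make one legal
toppling in $L$. If it sends a particle from $x$ into $R$, then we also add at
$x$ whatever particles $R$ returns.

Within $L$, every sleeping particle always lies to the right of every active one.
Indeed, this holds at first, and toppling the rightmost active site preserves it
whichever instruction is used. It follows that $L$ has no sleeping particles
when a particle jumps out of $x$. So particles are only ever added to awake
configurations, and the additions preserve the property too.

For a configuration $\eta$ on $L$, set $\phi(\eta)=\E S_L(\eta)$. By the abelian
property, a legal toppling with a fresh instruction leaves the conditional
expectation of $\phi$ unchanged. By Lemma~\ref{lem:compare}\ref{i:mono}, adding
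particles to an awake configuration does not decrease $\phi$. Hence
$\phi(\eta_t)$ is a bounded submartingale. Since it eventually equals the number
of particles remaining in $L$, that number has conditional expectation at least
$\phi(\eta_0)$.
\end{proof}

We will take $R$ to be a long supercritical interval, in which case $A$ is large.

\begin{lemma}\label{lem:halfline}
Let $\mu>\critFE$, and let $A_n$ be the number of particles sent to $0$ when
$\xi_\mu$ is stabilized on $\ii{1,n}$. Then $A_n\to\infty$ almost surely.
\end{lemma}

\begin{proof}
By monotonicity of the odometer, $A_n$ increases to a limit $A$. Suppose that $A$
can be finite, and let $j$ be the least integer with $\P(A=j)>0$.

Assume first that $j\geq1$. With positive probability, $A=j$, site $0$ starts
empty, and its instructions begin with $j-1$ copies of \Left\ followed by \Sleep.
On this event, stabilizing $\ii{0,n}$ sends exactly $j-1$ particles to $-1$ for
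all large $n$. Translation invariance then gives $\P(A=j-1)>0$, contrary to the
choice of $j$.

So $j=0$. By reflection symmetry and independence, with positive probability
site $0$ starts empty and no particle is sent to it from $\ii{1,n}$ or
$\ii{-n,-1}$ for any $n$. Then $0$ is never toppled, which contradicts
Theorem~\ref{thm:transition}.
\end{proof}

We can now identify the limits. The case $k=1$ of \eqref{eq:mean} below is the
familiar bound $\critFE\geq\lambda/(1+\lambda)$ \cite{RS12,ST18}, and the
statement about $\xi_\mu$ is the easy one-dimensional case of a result of Rolla
and Tournier \cite{RT18}.

\begin{lemma}\label{lem:lln}
As $n\to\infty$, we have $S_n(\1)/n\to\critFE$ in probability, and
$S_n(\xi_\mu)/n\to\mu$ in probability for each $0<\mu<\critFE$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:mean}
  \E S_k(\1)\leq\critFE k\qquad\text{for all $k\geq1$.}
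\end{equation}
Fix $\mu>\critFE$ and put $s_n=\E S_n(\xi_\mu)$. Stabilize $\xi_\mu$ on the union
of $L=\ii{1-k,0}$ and $R=\ii{1,n}$. By Lemma~\ref{lem:feedback}, applied given
$\xi_\mu$, the expected number of particles remaining in $L$ is at least
$\E S_L(\xi_\mu+A_n\delta_0)$. By the same lemma with $L$ and $R$ exchanged,
together with Lemma~\ref{lem:compare}\ref{i:mono}, the expected number remaining
in $R$ is at least $s_n$. Therefore
\[
  s_{n+k}-s_n\geq\E S_L(\xi_\mu+A_n\delta_0).
\]
Since $A_n$ is independent of the particles and instructions in $L$,
Lemmas~\ref{lem:halfline} and~\ref{lem:compare}\ref{i:flood} show that the right
side tends to $\E S_k(\1)$ as $n\to\infty$. Summing over multiples of $k$ gives
$\liminf_{j\to\infty}s_{jk}/j\geq\E S_k(\1)$. But $s_{jk}\leq\mu jk$, since no
particles are created. Letting $\mu\downarrow\critFE$ proves \eqref{eq:mean}.

Now let $0<\mu<\critFE$, and let $u$ be the odometer of $\xi_\mu$ on $\ZZ$. At most
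$u(1)+u(n)$ particles are lost when $\xi_\mu$ is stabilized on $\ii{1,n}$. By
Theorem~\ref{thm:transition}, both terms are finite, and their common law does not
depend on $n$. So $S_n(\xi_\mu)/n\to\mu$ in probability, by the law of large
numbers for the initial particle count.

Finally, $S_n(\xi_\mu)\preceq S_n(\1)$ for every $\mu<\critFE$, and hence
$\E(\critFE-S_n(\1)/n)^+\to0$. By \eqref{eq:mean}, the quantity
$\E(S_n(\1)/n-\critFE)^+$ is no larger, so it also tends to $0$.
\end{proof}

We turn to the second part. Feeding an interval from an endpoint can set off
avalanches that make it lose many particles at once. It can only gain particles
slowly, however, and this one-sided control is enough to bound both the largest
and the smallest number of particles it holds.

\begin{lemma}\label{lem:window}
Let $x$ be an endpoint of a finite interval $I$, let $\sigma$ be awake, and put
$F(a)=S_I(\sigma+a\delta_x)$, using the same instructions for all $a$. If $d\geq1$
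is an integer and $\theta=\pm1/d$, then
\[
  \E\max_{0\leq a\leq d^2}e^{\theta F(a)}\leq e^4\,\E e^{\theta F(0)}.
\]
\end{lemma}

\begin{proof}
We may take $I=\ii{1,n}$ and $x=1$. We may also assume that $n>d$, since otherwise
$0\leq F\leq d$ and the claim is trivial.

In an otherwise empty system, march $d^2$ particles one after another from site
$1$ until they leave $\ii{1,d}$. Let $B$ be the number that leave to the right, so
that $B\sim\Bin(d^2,1/(d+1))$ by gambler's ruin. Let $0\leq t\leq d^2$. By the
least-action principle, stabilizing $t\delta_1$ on $\ii{1,d}$ with the same
instructions sends at most $B$ particles to the right. At most $d$ particles
remain, so at least $t-d-B$ are sent to $0$. By monotonicity of the odometer, at
least as many are sent to $0$ when $\eta+t\delta_1$ is stabilized on $I$, for any
configuration $\eta$. Thus
\begin{equation}\label{eq:slow}
  S_I(\eta+t\delta_1)\leq\abs{\eta}+d+B\qquad\text{for all $0\leq t\leq d^2$.}
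\end{equation}

Suppose that $\theta=1/d$. Stabilize $\sigma$, and apply \eqref{eq:slow} to the
resulting configuration and the unused instructions. This gives
$\max_{a\leq d^2}F(a)\leq F(0)+d+B$ with $B$ independent of $F(0)$. Since
$e^{1/d}-1\leq(d+1)/d^2$, we have
\[
  \E e^{B/d}\leq\exp\Bigl(\frac{d^2(e^{1/d}-1)}{d+1}\Bigr)\leq e,
\]
and the claim follows with constant $e^2$.

Suppose that $\theta=-1/d$. Here we use a stopping argument, as in Ottaviani's
inequality. Given a real number $y$, reveal $F(0),F(1),\ldots,F(d^2)$ by adding
one particle at a time and stabilizing. If some $F(a)$ is at most $y$, stop at the
first such $a$ and apply \eqref{eq:slow} with the unused instructions to get
$F(d^2)\leq y+d+B$. As $\E B<d$, we have $\P(B\leq2d)\geq1/2$, and so
\[
  \P\Bigl(\min_{0\leq a\leq d^2}F(a)\leq y\Bigr)\leq2\,\P\bigl(F(d^2)\leq y+3d\bigr).
\]
Multiplying by $e^{-y/d}/d$ and integrating over all real $y$ yields
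\[
  \E\max_{0\leq a\leq d^2}e^{-F(a)/d}\leq2e^3\,\E e^{-F(d^2)/d}
  \leq e^4\,\E e^{-F(0)/d},
\]
where the last step uses Lemma~\ref{lem:compare}\ref{i:mono}.
\end{proof}

From here on we treat the two tails together. Given an integer $d\geq1$, let
\begin{equation}\label{eq:cases}
  (\sigma,\theta,\gamma)=(\1,\,1/d,\,\critFE)
  \qquad\text{or}\qquad
  (\sigma,\theta,\gamma)=(\xi_\mu,\,-1/d,\,\mu),
\end{equation}
where $0<\mu<\critFE$, and define $Z_n=\E e^{\theta S_n(\sigma)}$. In both cases,
\begin{equation}\label{eq:extra}
  \E e^{\theta S_I(\sigma+a\delta_x)}\leq Z_{\abs{I}}
  \qquad\text{for all $x\in I$ and $a\geq0$.}
\end{equation}
This is Lemma~\ref{lem:compare}\ref{i:full} in the first case and
Lemma~\ref{lem:compare}\ref{i:mono} in the second.

\begin{lemma}\label{lem:split}
Let $C_0=26e^8$. In either case of \eqref{eq:cases}, if $\ell,r\geq1$ and
$n=\ell+r\geq d$, then
\[
  Z_n\leq C_0\,(n/d)^4\,Z_\ell Z_r.
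\]
\end{lemma}

\begin{proof}
Let $L=\ii{1,\ell}$ and $R=\ii{\ell+1,n}$. The processes
$F_L(a)=S_L(\sigma+a\delta_\ell)$ and $F_R(b)=S_R(\sigma+b\delta_{\ell+1})$ are
independent. Suppose that stabilizing $\sigma$ on $\ii{1,n}$ involves $a^*$ jumps
from $R$ to $L$ and $b^*$ jumps from $L$ to $R$. Since additions commute with
topplings,
\begin{equation}\label{eq:halves}
  S_n(\sigma)=F_L(a^*)+F_R(b^*).
\end{equation}

By the least-action principle, $a^*+b^*$ is at most the number $T$ of crossings of
the edge $\{\ell,\ell+1\}$ made when all particles are marched out of $\ii{1,n}$.
After each crossing, a particle has probability at least $1/n$ of leaving
$\ii{1,n}$ before it crosses again, by gambler's ruin. Its number of crossings is
therefore dominated by a geometric variable $G\geq1$ of mean $n$, for which
\[
  \E e^{G/(2n)}=\frac{1/n}{e^{-1/(2n)}-1+1/n}\leq2.
\]
The marches are independent given $\sigma$, so
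$\E e^{T/(2n)}\leq\E2^{\abs{\sigma}}\leq e^n$, where $\abs{\sigma}$ counts the
particles in $\ii{1,n}$ and we have used $\mu\leq1$. Thus $\P(T>4n^2)\leq e^{-n}$.
We always have $e^{\theta S_n(\sigma)}\leq e^nZ_\ell Z_r$, because an interval
holds at most one sleeping particle per site and $\abs{\theta}\leq1$. So the event
$\{T>4n^2\}$ contributes at most $Z_\ell Z_r$ to $Z_n$. By \eqref{eq:halves} and
independence,
\[
  Z_n\leq Z_\ell Z_r+\Bigl(\E\max_{0\leq a\leq4n^2}e^{\theta F_L(a)}\Bigr)
                    \Bigl(\E\max_{0\leq b\leq4n^2}e^{\theta F_R(b)}\Bigr).
\]
Cover $\ii{0,4n^2}$ by at most $5(n/d)^2$ windows $\ii{jd^2,(j+1)d^2}$. By
Lemma~\ref{lem:window} applied to $\sigma+jd^2\delta_\ell$, and then
\eqref{eq:extra}, the maximum of $e^{\theta F_L}$ over one window has expectation
at most $e^4Z_\ell$. The same holds for $R$. Hence
$Z_n\leq\bigl(1+25e^8(n/d)^4\bigr)Z_\ell Z_r$.
\end{proof}

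What remains is a standard argument for nearly subadditive sequences, in the
spirit of \cite{dBE52}. As in the coarse-graining proofs of first-passage
percolation \cite{Kes86}, a good estimate at one large scale produces an
exponential bound at all larger ones. The factor $(n/d)^4$ is harmless because we
can fix the ratio $n/d$ first and only afterward take $d$ large.

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
Consider either case of \eqref{eq:cases}. Choose an integer $K\geq1$ such that
$2\cdot3^8C_0t^4\leq e^{\epsilon t/2}$ for all $t\geq K$. By Lemma~\ref{lem:lln} and
bounded convergence, we can then choose $d$ so large that
\begin{equation}\label{eq:base}
  \E\exp\bigl(2K\abs{S_n(\sigma)/n-\gamma}\bigr)\leq2\qquad\text{for all $n\geq Kd$.}
\end{equation}
Set $W_n=3^8C_0(n/d)^4Z_n$. We claim that
\begin{equation}\label{eq:claim}
  W_n\leq\exp\Bigl(\theta\gamma n+\frac{\epsilon n}{2d}\Bigr)
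  \qquad\text{for all $n\geq Kd$.}
\end{equation}
If $Kd\leq n\leq2Kd$, then $\abs{\theta}n\leq2K$. So \eqref{eq:base} gives
$Z_n\leq2e^{\theta\gamma n}$, and \eqref{eq:claim} holds by the choice of $K$. If
$n>2Kd$, let $\ell=\floor{n/2}$ and $r=\ceil{n/2}$. Both are at least $Kd$ and at
least $n/3$, and Lemma~\ref{lem:split} gives
\[
  W_n\leq3^8C_0^2(n/d)^8Z_\ell Z_r\leq W_\ell W_r.
\]
Thus \eqref{eq:claim} follows by induction on $n$.

For $n\geq Kd$ we have $Z_n\leq W_n$, and so Markov's inequality yields
\[
  \P\bigl(\theta(S_n(\sigma)-\gamma n)\geq\epsilon n/d\bigr)
  \leq Z_ne^{-\theta\gamma n-\epsilon n/d}\leq e^{-\epsilon n/(2d)}.
\]
This is \eqref{eq:upper} in the first case of \eqref{eq:cases} and \eqref{eq:lower}
in the second. Taking $C=e^{\epsilon K/2}$ covers $n<Kd$ as well.
\end{proof}

\appendix

\section{Notation and definitions}\label{sec:notation}

We follow \cite[Section~2]{Rol20}.

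\begin{description}
\item[Configurations] A configuration $\sigma$ assigns to each site a value in the
  ordered set $0<\s<1<2<\cdots$. An integer counts active particles, and $\s$
  stands for one sleeping particle, with $\s+k=k+1$ for $k\geq1$. We write
  $\abs{\sigma}$ for the number of particles in the interval under discussion and
  $\delta_x$ for one active particle at $x$. We call $\sigma$ \emph{awake} if it
  never takes the value $\s$, and \emph{stable} on $I$ if it takes only the values
  $0$ and $\s$ there.

\item[Topplings] Each site carries an infinite list of instructions. These are
  independent of each other and of the initial configuration. They equal \Left,
  \Right, and \Sleep\ with probabilities $\frac{1}{2(1+\lambda)}$,
  $\frac{1}{2(1+\lambda)}$, and $\frac{\lambda}{1+\lambda}$. To \emph{topple} a site
  is to carry out its first unused instruction. A jump instruction moves one
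  particle to the indicated neighbor. A \Sleep\ instruction puts a lone particle
  to sleep and otherwise does nothing. A toppling is \emph{legal} if the site
  holds an active particle. It is \emph{acceptable} if the site holds any
  particle, which is first woken if necessary. The \emph{odometer} of a sequence
  of topplings records how often each site is toppled.

\item[Marching] To \emph{march} a particle is to make acceptable topplings at its
  current site again and again, letting it take every jump. Its path is a simple
  random walk, and no other particle moves or falls asleep.

\item[Stabilization] To \emph{stabilize} $\sigma$ on a finite interval $I$ is to
  make legal topplings in $I$ until the configuration is stable there. By
  Lemma~\ref{lem:lap}, the order is irrelevant, and the procedure ends almost
  surely because all particles can be marched out of $I$. The result has the same
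  law as the final state of continuous-time ARW on $I$. We write $u_{I,\sigma}$ for
  its odometer. The odometer of $\sigma$ on $\ZZ$ is $\sup_Iu_{I,\sigma}$.

\item[Fresh instructions] Suppose that each toppling, and the decision to stop, is
  chosen without looking at unused instructions. Then when we stop, the unused
  instructions have their original law and are independent of what has been
  revealed.

\item[Additions commute with topplings] Adding an active particle just before a
  legal toppling keeps the toppling legal, and it gives the same configuration as
  adding the particle just after. (The only case to check is a \Sleep\ instruction
  applied to a lone particle at the same site, where both orders leave two active
  particles.) So if particles enter $I$ while it is being stabilized, whether from
  driving or from a neighboring interval, the outcome is the same as if they had
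  all been present from the start.
\end{description}

\section{Standard results}\label{sec:results}

These are the two results that we use without proof.

\begin{lemma}[{\cite{RS12}, \cite[Section~2]{Rol20}}]\label{lem:lap}
Fix the instructions, a configuration $\sigma$, and a finite interval $I$.
\begin{enumerate}[(a)]
\item \emph{(Least-action principle.)} If an acceptable sequence of topplings makes
  $\sigma$ stable on $I$, then its odometer is pointwise at least that of any legal
  sequence of topplings in $I$.
\item \emph{(Abelian property.)} All legal sequences of topplings in $I$ that make
  $\sigma$ stable on $I$ have the same odometer and the same final configuration.
\item \emph{(Monotonicity of the odometer.)} If $I\subseteq I'$ and
  $\sigma\leq\sigma'$, then $u_{I,\sigma}\leq u_{I',\sigma'}$.
\end{enumerate}
\end{lemma}

\begin{thm}[\cite{RS12,RSZ19}]\label{thm:transition}
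The critical density satisfies $0<\critFE\leq1$. Almost surely, the odometer of
$\xi_\mu$ on $\ZZ$ is finite at every site if $\mu<\critFE$, and it is infinite at
every site if $\mu>\critFE$.
\end{thm}

\end{document}
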